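\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\fix}{\operatorname{\mathsf{fix}}}
\newcommand{\brck}[1]{\lVert #1\rVert}
\newcommand{\bproj}[1]{\lvert #1\rvert}

\begin{document}

\title{Split Support without Path Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weakly constant functions, propositional truncation, split support, path induction}

\begin{abstract}
Kraus, Escard\'o, Coquand and Altenkirch showed that, in intensional Martin-L\"of type theory, a type $X$ has a weakly constant endomap $f$ exactly when there is a map $\brck X \to X$. We give a simpler proof. In place of the fixed points of $f$, we use the intersection of the graph of $f$ with the diagonal, and two induction steps reduce every element of this type to one given element. The argument needs no composition or inversion of paths, no groupoid laws and no equivalences. It does not use function extensionality, or a computation rule for either path induction or the truncation. The fact that the fixed points of $f$ form a proposition follows as a corollary.
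\end{abstract}

\maketitle

\section{Introduction}

In Martin-L\"of type theory, two proofs of the same equation need not be equal~\cite{HS}. This makes it hard to show that a type has at most one element when those elements contain equality proofs. Hedberg~\cite{Hedberg} overcame the difficulty for identity types of a type with decidable equality. His tool was a \emph{weakly constant} endomap, that is, one whose values are all equal to each other.

Kraus, Escard\'o, Coquand and Altenkirch~\cite{KECA13,KECA17} found that such a map is useful on any type $X$: it lets us turn an element of the propositional truncation $\brck X$ into an element of $X$, and conversely every function $\brck X \to X$ yields such a map \cite[Theorem~4.5]{KECA17}. The result is special to endomaps. Under univalence, Shulman showed that weakly constant maps between different types do not all factor through the truncated domain~\cite{Shulman}.

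The original proof rests on the \emph{Fixed Point Lemma} \cite[Lemma~4.1]{KECA17}, which states that the fixed points of a weakly constant $f$ form a proposition. Two proofs of the lemma appear in that article. The first is a calculation with paths. The second, due to Sattler, constructs an equivalence between the type of fixed points and a singleton, and it is the simplest earlier proof that we know. Later expositions also go through fixed points~\cite{Escardo,Knapp}. A different route was found by van Doorn \cite[Section~5]{vanDoorn}, who uses higher inductive types and function extensionality.

One would like to argue by path induction on $p : f(x) = x$, but this is not allowed, as both endpoints mention $x$. Our remedy is to cut the path in two, and to consider
\[
  f(x) \overset{e}{=} y \overset{p}{=} x .
\]
The midpoint $y$ is now a variable. Path induction on $e$ lets us move it to any point known to be equal to $f(x)$. By weak constancy, we can choose a point that does not depend on $x$. After that, path induction on $p$ is allowed, and nothing is left to prove.

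This argument has clear debts. Its second step contracts the same singleton as Sattler's proof. Inserting a singleton into a $\Sigma$-type is a known technique, used systematically by Kraus \cite[Section~2]{Kraus}, and describing an equalizer as the intersection of a graph with the diagonal is standard in category theory. Our contribution is the observation that, with this description, the path algebra of the earlier proofs is not needed. We have not found this argument in the literature.

\subsection*{Formalization}
The proof has not been run through a proof assistant. We name the type family in each of its inductions, and we display the resulting terms in~\eqref{eq:term1}--\eqref{eq:term3} so that they can be checked by hand.

\subsection*{Contents}
Section~\ref{sec:prelim} lists the rules that we use. Section~\ref{sec:main} contains the whole proof and relies on nothing but those rules. In Section~\ref{sec:fix}, we recover the Fixed Point Lemma and compare our proof with the earlier ones. Section~\ref{sec:end} concludes.

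\section{Preliminaries}\label{sec:prelim}

We work in intensional Martin-L\"of type theory with $\Pi$-types, $\Sigma$-types and identity types, in the notation of~\cite{HoTT}. Judgmental equality is written $\equiv$. A \emph{family} is a type in a context, so no universe is required. Neither function extensionality nor uniqueness of identity proofs is assumed.

\emph{Identity Types.} Elements of $x = y$ are called \emph{paths}. We take the eliminator in its based form~\cite{PM}, which is interderivable with Martin-L\"of's \cite[Section~1.12]{HoTT}. For a point $b : X$ and a family $D(y,e)$, indexed over $y : X$ and $e : b = y$, \emph{path induction} is the function
\begin{equation}\label{eq:J}
  \J_D : D(b,\refl_b) \to \Pi_{y:X}\,\Pi_{e : b = y}\, D(y,e).
\end{equation}
The computation rule of $\J$ is not used before Section~\ref{sec:fix}. For a function $g$, the family $D(y,e) \defeq (g(b) = g(y))$ gives the usual map $\ap_g : (b = y) \to (g(b) = g(y))$.

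\begin{defi}
A type $Q$ is a \emph{proposition} if we have $\Pi_{u,v:Q}\, u = v$. A map $f : X \to Y$ is \emph{weakly constant} if we have $c : \Pi_{x,x':X}\, f(x) = f(x')$. No coherence condition is imposed on $c$.
\end{defi}

\emph{Truncation.} Where $\brck X$ occurs, it is the weak propositional truncation of \cite[Definition~3.6]{KECA17}. It is a proposition with a map $\bproj{-} : X \to \brck X$, and its \emph{recursion principle} turns any map from $X$ to a proposition $Q$ into a map $\brck X \to Q$. There is no computation rule. We say that $X$ has \emph{split support} if we have a map $\brck X \to X$.

\section{Split Support by Path Induction}\label{sec:main}

We begin by noting that path induction may start from any path, and not just from $\refl$. This is the familiar contractibility of singletons \cite[Lemma~3.11.8]{HoTT}, phrased as an induction principle.

\begin{lem}\label{lem:any}
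Let $b : X$ and $D$ be as in~\eqref{eq:J}. For any $y_0 : X$ and $e_0 : b = y_0$, we have
\begin{equation}\label{eq:any}
  D(y_0,e_0) \to \Pi_{y:X}\,\Pi_{e : b = y}\, D(y,e).
\end{equation}
\end{lem}
\begin{proof}
Call this type $M(y_0,e_0)$. By path induction, it suffices to inhabit $M(b,\refl_b)$, and $\J_D$ does so.
\end{proof}

Now let $f : X \to X$ be weakly constant, with witness $c$. The intersection of the graph of $f$ with the diagonal is
\begin{equation}
  P \defeq \Sigma_{x,y : X}\, (f(x) = y) \times (y = x).
\end{equation}
We have the projection $\fst : P \to X$. In the other direction, a point $x_0 : X$ determines
\begin{equation}\label{eq:w}
\begin{aligned}
  a &\defeq f(x_0) &&: X,\\
  c_x &\defeq c(x,x_0) &&: f(x) = a \qquad \text{for each } x : X,\\
  w &\defeq (a,a,c_a,\refl_a) &&: P.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:ind}
Given $x_0 : X$, every family $C$ over $P$ satisfies $C(w) \to \Pi_{z:P}\, C(z)$.
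\end{lem}
\begin{proof}
Assume $C(w)$, that is, $C(a,a,c_a,\refl_a)$. Path induction at the base point $a$, with the family $D(x,p) \defeq C(x,a,c_x,p)$, gives
\begin{equation}\label{eq:mid}
  \Pi_{x:X}\,\Pi_{p : a = x}\, C(x,a,c_x,p).
\end{equation}
Fix $x : X$. For $y : X$ and $e : f(x) = y$, put $E_x(y,e) \defeq \Pi_{p : y = x}\, C(x,y,e,p)$. By~\eqref{eq:mid}, we have $E_x(a,c_x)$. Lemma~\ref{lem:any}, at the base point $f(x)$, gives $E_x(y,e)$ for all $y$ and $e$. Thus $C$ holds at every tuple $(x,y,e,p)$, and $\Sigma$-elimination finishes the proof.
\end{proof}

\begin{cor}\label{cor:prop}
The type $P$ is a proposition, and there are maps $X \to P \to X$.
\end{cor}
\begin{proof}
The maps are $x_0 \mapsto w$ and $\fst$. Given $u,v : P$, take $x_0 \defeq \fst(u)$. Lemma~\ref{lem:ind} for the family $z \mapsto (z = w)$, applied to $\refl_w$, gives $u = w$. The same lemma for the family $z \mapsto (u = z)$ then gives $u = v$.
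\end{proof}

The truncation has played no role so far. In fact, $P$ itself satisfies the rules of a weak truncation of $X$, since any $g : X \to Q$ yields $g \circ \fst : P \to Q$. This is the truncation-free form of the result (compare \cite[Corollary~4.4]{KECA17}). If $\brck X$ is available, we obtain the theorem.

\begin{thm}[{Kraus, Escard\'o, Coquand and Altenkirch \cite[Theorem~4.5]{KECA17}}]\label{thm:main}
For every type $X$, the following are logically equivalent:
\begin{enumerate}
  \item[(i)] $X$ has a weakly constant endomap;
  \item[(ii)] $X$ has split support.
\end{enumerate}
Moreover, for every weakly constant $f : X \to X$ there is $\overline f : \brck X \to X$ with $\Pi_{x:X}\, \overline f(\bproj x) = f(x)$.
\end{thm}
\begin{proof}
Assume (i), with endomap $f$ and witness $c$. By Corollary~\ref{cor:prop}, the recursion principle gives a map $\brck X \to P$. Composing with $\fst$ gives $s : \brck X \to X$. For the last claim, put $\overline f \defeq f \circ s$ and use the paths $c(s(\bproj x),x)$.

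Conversely, let $s : \brck X \to X$ be given. For $x,x' : X$, applying $\ap_s$ to the path $\bproj x = \bproj{x'}$ shows that $s \circ \bproj{-}$ is weakly constant.
\end{proof}

Written as terms, Lemma~\ref{lem:any}, Lemma~\ref{lem:ind} and the proof that $P$ is a proposition take one line each. With the families named above, they are
\begin{align}
  \J'_D &\defeq \J_M(\J_D), \label{eq:term1}\\
  \ind_C(d)(x,y,e,p) &\defeq \J'_{E_x}\bigl(a,\,c_x,\,\J_D(d)(x)\bigr)(y,e)(p), \label{eq:term2}\\
  \mathsf{prop}(u,v) &\defeq \ind_{z \mapsto (u = z)}\bigl(\ind_{z \mapsto (z = w)}(\refl_w)(u)\bigr)(v). \label{eq:term3}
\end{align}
Here $D$ is arbitrary in~\eqref{eq:term1}, while in~\eqref{eq:term2} it is the family from the proof of Lemma~\ref{lem:ind}. In~\eqref{eq:term3} we take $x_0 \defeq \fst(u)$. No library lemma is left to unfold, and checking the types never requires us to evaluate $\J$.

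\section{Fixed Points and the Earlier Proofs}\label{sec:fix}

Theorem~\ref{thm:main} did not need the Fixed Point Lemma. The lemma has further applications in~\cite{KECA17}, so we show how to recover it. From here on, the computation rule of $\J$ is assumed.

\begin{cor}[{Fixed Point Lemma \cite[Lemma~4.1]{KECA17}}]
If $f : X \to X$ is weakly constant, then $F \defeq \Sigma_{x:X}\, f(x) = x$ and $\fix f \defeq \Sigma_{x:X}\, x = f(x)$ are propositions.
\end{cor}
\begin{proof}
Define $i : F \to P$ directly, and $r : P \to F$ by path induction on the third component, by
\[
  i(x,p) \defeq (x,f(x),\refl,p), \qquad r(x,f(x),\refl,p) \defeq (x,p).
\]
Then $r(i(x,p)) \equiv (x,p)$. For two elements of $F$, Corollary~\ref{cor:prop} gives $i(x,p) = i(x',p')$, and $\ap_r$ turns this into $(x,p) = (x',p')$.

Next, let $(x,q)$ and $(x',q')$ be in $\fix f$. We have $(x,q^{-1}) = (x',q'^{-1})$ in $F$. Apply the map $(x,p) \mapsto (x,p^{-1})$ to both sides, and use $(q^{-1})^{-1} = q$, which holds by path induction.
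\end{proof}

The first proof in~\cite{KECA17} splits an equality of pairs into two paths. It then uses a formula for transport in a family of identity types, the fact that $\ap_f$ sends loops to $\refl$, and several groupoid laws.

Sattler's proof is the closer comparison. In our notation, it is the chain
\begin{equation}
  \bigl(\Sigma_{x:X}\, f(x) = x\bigr) \;\simeq\; \bigl(\Sigma_{x:X}\, a = x\bigr) \;\simeq\; \mathbf 1 .
\end{equation}
It is brief because it draws on the following facts:
\begin{enumerate}
  \item[(a)] paths can be composed and inverted, and these operations satisfy the groupoid laws;
  \item[(b)] composition with a fixed path is therefore an equivalence;
  \item[(c)] a family of equivalences induces an equivalence of $\Sigma$-types;
  \item[(d)] a type equivalent to a contractible type is contractible;
  \item[(e)] singletons are contractible.
\end{enumerate}
Our proof uses only (e), in the form of path induction and Lemma~\ref{lem:any}, which we proved in one line. Facts (a)--(d) are not needed, and we never form an identity type of an identity type. One can economize in Sattler's argument by using retractions in place of equivalences. It then remains necessary to convert paths $a = x$ into paths $f(x) = x$, to show that this conversion has a section, and to pass to the $\Sigma$-types.

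The saving does not come from a difference in homotopy type, since $P$ is equivalent to $F$. It comes from the way the two types are presented. In $F$, the endpoint $f(x)$ is built into the type of $p$. To replace it by $a$, one modifies $p$ and must then show that the modification can be undone. In $P$, that endpoint is the variable $y$, and $p$ is universally quantified in the family $E_x$. The replacement is then a single instance of Lemma~\ref{lem:any}, and $p$ is never modified.

\section{Conclusion and Open Problems}\label{sec:end}

We have proved that weakly constant endomaps characterize split support, under the same hypotheses as in~\cite{KECA17}. The only fact about paths that the proof needs is their elimination rule.

One related question remains. By \cite[Theorem~4.6]{KECA17}, it suffices to have an endomap together with a \emph{truncated} proof of weak constancy. The argument given there uses that being a proposition is itself a proposition, which is normally derived from function extensionality. That argument applies equally to $P$, whose definition does not mention $c$. We do not know whether this variant holds for weak truncations in the absence of function extensionality.

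\begin{thebibliography}{99}

\bibitem{vanDoorn}
F.~van Doorn.
Constructing the propositional truncation using non-recursive HITs.
In \emph{Certified Programs and Proofs (CPP 2016)}. arXiv:1512.02274.

\bibitem{Escardo}
M.~H. Escard\'o.
Introduction to univalent foundations of mathematics with Agda.
arXiv:1911.00580, 2019.

\bibitem{Hedberg}
M.~Hedberg.
A coherence theorem for Martin-L\"of's type theory.
\emph{Journal of Functional Programming}, 8(4):413--436, 1998.

\bibitem{HS}
M.~Hofmann and T.~Streicher.
The groupoid interpretation of type theory.
In \emph{Twenty-Five Years of Constructive Type Theory}. Oxford University Press, 1998.

\bibitem{Knapp}
C.~Knapp.
Partial functions and recursion in univalent type theory.
arXiv:2011.00272, 2020.

\bibitem{Kraus}
N.~Kraus.
The general universal property of the propositional truncation.
In \emph{Types for Proofs and Programs (TYPES 2014)}. arXiv:1411.2682.

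\bibitem{KECA13}
N.~Kraus, M.~Escard\'o, T.~Coquand and T.~Altenkirch.
Generalizations of Hedberg's theorem.
In \emph{Typed Lambda Calculi and Applications}, LNCS 7941, pages 173--188. Springer, 2013.

\bibitem{KECA17}
N.~Kraus, M.~Escard\'o, T.~Coquand and T.~Altenkirch.
Notions of anonymous existence in Martin-L\"of type theory.
\emph{Logical Methods in Computer Science}, 13(1:15):1--36, 2017. arXiv:1610.03346.

\bibitem{PM}
C.~Paulin-Mohring.
Inductive definitions in the system Coq: rules and properties.
In \emph{Typed Lambda Calculi and Applications}, LNCS 664. Springer, 1993.

\bibitem{Shulman}
M.~Shulman.
Not every weakly constant function is conditionally constant.
Homotopy Type Theory blog, 11 June 2015.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

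\end{document}
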